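\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\newenvironment{slproof}{\begin{proof}[Subproof]}{\end{proof}}

\newcommand{\ba}{\backslash}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\si}{si}
\newcommand{\cocl}{\cl^*}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\setenumerate{label=\rm(\roman*)}

\begin{document}

\title[$N$-detachable pairs: a short proof]{$N$-detachable pairs in $3$-connected matroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a $3$-connected minor $N$ of a $3$-connected matroid $M$, when can two elements both be deleted, or both be contracted, without losing $3$-connectivity or an $N$-minor? Brettell, Whittle, and Williams answered this over three papers, allowing one $\Delta$-$Y$ or $Y$-$\Delta$ exchange. We give a short proof of their theorem that uses no result from those papers. We also show that one numerical bound in their statement is too small by one, and we prove the sharp bound.
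\end{abstract}

\maketitle

\section{Introduction}

Suppose that $N$ is a $3$-connected minor of a $3$-connected matroid $M$. An \emph{$N$-minor} is a minor isomorphic to $N$. Two elements of $M$ form an \emph{$N$-detachable pair} when deleting both, or contracting both, leaves a $3$-connected matroid with an $N$-minor. We call $|E(M)|-|E(N)|$ the \emph{gap}.

Brettell, Whittle, and Williams~\cite{I,II,III} determined the obstructions to finding such a pair. We give a new proof of their theorem. The $3$-separators it mentions are defined at the end of this section.

\begin{theorem}\label{main}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$, where $|E(M)|\ge13$, $|E(N)|\ge4$, and the gap is at least $5$. Then one of the following holds.
\begin{enumerate}
\item There is an $N$-detachable pair in $M$.
\item One $\Delta$-$Y$ or $Y$-$\Delta$ exchange turns $M$ into a matroid with an $N$-detachable pair.
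\item Some set $P\subseteq E(M)$ contains all but at most one element of $E(M)-E(N)$, where $P$ is
\begin{enumerate}[label=\rm(\alph*)]
\item an augmented quad $3$-separator, and the gap is $5$;
\item a twisted-cube-like $3$-separator of $M$ or $M^*$, and the gap is at most $6$;
\item a skew-whiff $3$-separator, and the gap is at most $7$;
\item an elongated-quad $3$-separator, and the gap is at most $7$;
\item a double-quad $3$-separator, and the gap is at most $9$; or
\item a spike-like $3$-separator.
\end{enumerate}
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{III} with one necessary correction. There, the gap in (iii)(b) is asserted to equal $5$. Section~\ref{secend} gives a counterexample to that assertion, so the bound $6$ is best possible. The example does not affect \cite[Theorem~6.2 and Corollary~6.3]{III}, which omit this bound.

The version of the problem with no minor to keep was treated by Williams~\cite{W} and, without exchanges, by Brettell, Semple, and Toft~\cite{BST}. The only earlier proof that we know for a prescribed minor is the one in \cite{I,II,III}. Its first two parts are mostly an analysis of the $2$-separations, with sides of unbounded size, that can arise when two elements are deleted. Its third part is mostly an analysis of the ways in which $4$-element circuits and cocircuits can overlap.

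Our idea is to replace $N$, at first, by a larger $3$-connected minor for which the gap is exactly five. After two deletions, the small side of a $2$-separation then has at most four elements, and Lemma~\ref{cocircuits} takes the place of the first analysis. Up to duality, only two elements are contracted. This leaves just two arrangements of the cocircuits (Lemma~\ref{types}), which removes most of the second analysis. Kingan and Lemos~\cite[Lemma~2.1]{KL} exploit a small difference in rank in a related way for single elements.

Section~\ref{secprelims} collects the tools. In Section~\ref{secsetup} we deal with triangles and triads, and find the intermediate minor. That section is a version of the standard proof of Seymour's Splitter Theorem~\cite{S} and its refinement by Coullard and Oxley~\cite{CO}, arranged to keep track of the ground set of $N$. Section~\ref{secfive} proves the theorem when the gap is five. Sections~\ref{secpseps} and~\ref{secproof} deduce the general case.

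Several techniques are taken from the original proof. These are the use of the exchange in Lemma~\ref{stuck}, from \cite[Section~3]{I}, and the generation of new circuits and cocircuits by switching labels, from \cite[Section~4]{III}. Our Section~\ref{secpseps} follows the plan of \cite[Section~5]{III}, including its use of Bixby's Lemma and the count that ends Lemma~\ref{outside}.

\subsection*{Particular $3$-separators}

A \emph{quad} is a $4$-element circuit that is also a cocircuit. An \emph{augmented quad $3$-separator} is an exactly $3$-separating set consisting of a quad and one more element.

We restate the other definitions of \cite{III} in a uniform way. Let $P$ be an exactly $3$-separating set of $M$ with $|P|=2t$ and $r(P)=r^*(P)=t+1$, where $t\ge3$. Let $\cK$ and $\cL$ be partitions of $P$ into pairs. Together they are the edges of a multigraph $G$ on $P$, which is a disjoint union of even cycles. Call $P$ \emph{paired} if the circuits in $P$ are the unions of two members of $\cK$, and the cocircuits in $P$ are the unions of two members of $\cL$. A paired set is
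\begin{itemize}
\item \emph{spike-like} if $\cK=\cL$, in which case the pairs are its \emph{legs};
\item \emph{skew-whiff} if $G$ is a $6$-cycle;
\item \emph{elongated-quad} if $G$ consists of a $4$-cycle and a $2$-cycle;
\item \emph{double-quad} if $G$ consists of two $4$-cycles.
\end{itemize}
Suppose instead that $G$ consists of a $4$-cycle and a $2$-cycle with vertex set $S$, that the circuits in $P$ are the unions of two members of $\cK$, and that the cocircuits in $P$ are the sets $L\cup S$ for $L\in\cL-\{S\}$ and the sets $P-s$ for $s\in S$. Then $P$ is a \emph{twisted-cube-like} $3$-separator of $M$.

A \emph{particular $3$-separator} is a set of one of these five kinds in $M$ or in $M^*$. Every paired set with six elements is particular.

\section{Preliminaries}\label{secprelims}

We use the terminology of \cite{O}. A \emph{$4$-circuit} is a $4$-element circuit, and similarly for cocircuits. \emph{Orthogonality} is the fact that no circuit meets a cocircuit in just one element.

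\subsection*{Connectivity}

Recall that
\[\lambda(X)=r(X)+r(E(M)-X)-r(M)=r(X)+r^*(X)-|X|.\]
Adding to $X$ a new element of $\cl(X)\cup\cocl(X)$ does not increase $\lambda(X)$, and adding one of $\cl(X)\cap\cocl(X)$ decreases it. A $3$-connected minor has at most one element in some side of any $2$-separation. A simple matroid with a $3$-connected spanning restriction on at least four elements is $3$-connected. Beyond such elementary facts, we need three classical results.

\begin{lemma}\label{classical}
Let $H$ be a $3$-connected matroid with at least five elements.
\begin{enumerate}
\item {\rm(Bixby's Lemma~\cite{B})} For each element $e$, at least one of $\si(H/e)$ and $\co(H\ba e)$ is $3$-connected.
\item {\rm(Tutte's Triangle Lemma~\cite{T})} If $\{a,b,c\}$ is a triangle and neither $H\ba a$ nor $H\ba b$ is $3$-connected, then some triad contains $a$ and exactly one of $b$ and $c$.
\item {\rm(Oxley and Wu~\cite{OW})} Unless $H$ is a wheel or a whirl, it has at least two elements $e$ for which $H\ba e$ or $H/e$ is $3$-connected.
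\end{enumerate}
\end{lemma}

\begin{lemma}\label{cross}
Let $(P,R)$ be a $3$-separation of a $3$-connected matroid $M$, with $|P|,|R|\ge4$, and let $e\in R$.
\begin{enumerate}
\item If $e$ is in no triangle and $M/e$ is not $3$-connected, then $M/e$ has a $2$-separation with $P$ contained in one side.
\item If $p\in P$, and $M/e$ and $M/p$ are $3$-connected but $M/e/p$ is not, then $\{e,p\}$ lies in a $4$-circuit with two elements in each of $P$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I=\emptyset$ for (i) and $I=\{p\}$ for (ii), and let $(U,V)$ be a $2$-separation of $M/e/I$. Apply submodularity of rank to $U\cup I\cup e$ and $P$, and to $V\cup I\cup e$ and $R$. Adding gives
\[\lambda_{M/I}(U\cap P)+\lambda_{M/e}(V\cap R)\le\lambda_{M/e/I}(U)+\lambda_M(P)\le3.\]
Suppose that, after possibly interchanging $U$ and $V$, both $U\cap P$ and $V\cap R$ have at least two elements. Then $\lambda_{M/e}(V\cap R)\le1$, which proves (i) and is impossible in (ii).

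Otherwise, as $|P-I|\ge3$ and $|R-e|\ge3$, one of $U$ and $V$ consists of an element of $P$ and an element of $R$. It is a parallel pair, since $M/e/I$ is loopless and cosimple. This is impossible in (i), and proves (ii).
\end{proof}

\begin{lemma}\label{pairs}
Let $P$ be a union of $t\ge3$ disjoint pairs, any two of which form a circuit of $M$.
\begin{enumerate}
\item We have $r(P)\le t+1$. If equality holds, then $P$ contains no other circuit.
\item If $P$ is spike-like, $W\cap P=\emptyset$, and $L\cup W$ is a circuit for one leg $L$, then the same is true for every leg.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $k$ of the pairs have rank at most $k+1$. So, if $r(P)=t+1$, each pair is a series pair of $M|P$. This gives (i).

For (ii), let $L'$ and $L''$ be two more legs, and eliminate an element of $L$ between $L\cup W$ and $L\cup L'$. By orthogonality with $L\cup L''$ and $L'\cup L''$, the resulting circuit is $L'\cup W'$ for some $W'\subseteq W$. Reversing the argument shows that $W'=W$.
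\end{proof}

\subsection*{Retaining an $N$-minor}

From now until Section~\ref{secend}, $M$ and $N$ satisfy the hypotheses of Theorem~\ref{main}, and $E=E(M)$. A \emph{copy} is a minor of $M$ isomorphic to $N$. Each copy can be written as $M/C\ba D$ with $C$ independent and $D$ coindependent. We call $(C,D)$ a \emph{labelling}. The elements of $C\cup D$ are \emph{removed}, and the others are \emph{kept}. The next lemma holds because copies are simple and cosimple, and we often use it without comment.

\begin{lemma}\label{labels}
A circuit with at most two kept elements meets $D$, and a cocircuit with at most two kept elements meets $C$.\qed
\end{lemma}

Let $\{a,b\}$ be a parallel or series pair in a minor $H$ of $M$. Interchanging $a$ and $b$ is an automorphism of $H$, so it takes each copy that is a minor of $H$ to another. We call this a \emph{switch}. When $\{a,b\}$ is a parallel pair of $M/C$ or a series pair of $M\ba D$, it takes $(C,D)$ to another labelling.

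Let $\cF$ be a set of copies closed under switching, such as the set of all copies. Say that $H$ \emph{retains} $\cF$ if it has a minor in $\cF$. If $H$ retains $\cF$ and $a$ is in a circuit of $H$ of size at most two, then $H\ba a$ retains $\cF$, and dually.

\begin{lemma}\label{twosum}
Let $(Y,Z)$ be a $2$-separation of a connected matroid $H$, and let $N_1$ be an $N$-minor of $H$ with at most one element in $Y$.
\begin{enumerate}
\item If $I\subseteq Y$ and no circuit in $I\cup Z$ meets $I$, then $H/I$ has an $N$-minor with the same elements in $Z$ as $N_1$. In particular, this holds for $H/y$ when $y\in Y-\cl_H(Z)$, and, dually, for $H\ba y$ when $y\in Y-\cocl_H(Z)$.
\item If $|Y|\ge3$ and no proper subset of $Y$ is a side of a $2$-separation, then $N_1$ is a minor of both $H/y$ and $H\ba y$, for each $y\in Y-E(N_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H_Y\oplus_2H_Z$, with basepoint $b$. Then $N_1$ is a minor of $H_Z$, once its element in $Y$, if any, is renamed $b$. Conversely, if $b$ and $w$ share a circuit in a minor of $H_Y$, then the corresponding minor of $H$ has $H_Z$ as a minor, with $b$ renamed $w$. In (i), such a $w$ exists because $b$ is neither a loop nor a coloop of $H_Y/I$. In (ii), $H_Y$ is $3$-connected, so $H_Y/y$ and $H_Y\ba y$ are connected and we may choose $w$ freely.
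\end{proof}

\subsection*{Delta-wye exchange}

A \emph{$\Delta$-$Y$ exchange} on a triangle $T$ takes the generalised parallel connection of $M(K_4)$ and $M$ along $T$, and then deletes $T$. A \emph{$Y$-$\Delta$ exchange} is the dual operation. For $d\in T$, contracting the edge of $K_4$ opposite $d$ makes the other two new elements parallel to the elements of $T-d$. Hence the exchanged matroid has a single-element contraction isomorphic to $M\ba d$.

\section{Setup}\label{secsetup}

Let $\cF$ be a non-empty set of copies closed under switching. An element $e$ of a minor $H$ of $M$ is \emph{deletable} if $H\ba e$ retains $\cF$, and \emph{contractible} if $H/e$ does. A triangle is \emph{loose} if it has at least two deletable elements, and a triad is \emph{loose} if it has at least two contractible elements. If one element of a triangle is contractible, then the other two are deletable, and dually.

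\begin{lemma}\label{splitter}
Let $H$ be a $3$-connected minor of $M$, not a wheel or a whirl, with a proper minor in $\cF$. Then, for some $e$, one of $H\ba e$ and $H/e$ is $3$-connected and retains $\cF$. If $H$ has a loose triangle or triad, this can be achieved by deleting an element of a triangle or contracting an element of a triad.
\end{lemma}

\begin{proof}
First suppose that there is a loose triangle or triad, but the last assertion fails. If $f$ is a deletable element of a loose triangle $T$, then Tutte's Triangle Lemma gives a triad $T^*$ containing $f$ with $|T\cap T^*|=2$. Both elements of $T^*-f$ are contractible, so $T^*$ is loose. The element of $T-T^*$ is then deletable, so it too is in a triad. Thus, by duality, all loose triangles and triads lie in the set $U$ of elements that are in both a triangle and a triad. By Lemma~\ref{classical}(iii), $|E(H)-U|\ge2$.

Choose $f\in T\subseteq F\subseteq U$, with $F$ maximal, so that $\lambda_H(F-f)\le2$ and, up to duality, $T$ is a loose triangle in which $f$ is deletable. Such a choice exists, since $F=T$ qualifies. Note that $\lambda_H(F)\le2$. Take $T^*$ as above, and let $T^*-T=\{g\}$. If $g\notin F$, then $g\in T^*\subseteq F\cup g$ contradicts maximality. So $f$ is in the closure and the coclosure of $F-f$. Hence $\lambda_H(F)\le1$, a contradiction.

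Now suppose that nothing is loose. Then no contractible element is in a triangle, and no deletable element is in a triad. By duality, some $H/e$ has a minor $N_1\in\cF$. We may assume that $H/e$ has a $2$-separation, and we choose a minimal side $Y$ with $|Y\cap E(N_1)|\le1$. As $H/e$ is simple and cosimple, $|Y|\ge3$. By Lemma~\ref{twosum}(ii), some $y\in Y$ is both deletable and contractible in $H$. By Bixby's Lemma, $H\ba y$ or $H/y$ is $3$-connected.
\end{proof}

\begin{lemma}\label{wheel}
Let $W$ be a minor of $M$ that is a wheel or whirl of rank at least five and has a proper minor in $\cF$. For each rim element $w$, and each spoke $s$ in a triangle with $w$, the wheel or whirl $W/w\ba s$ retains $\cF$. If $W=H\ba e$ with $H$ $3$-connected, then $w$ can be chosen so that $H/w\ba s$ is $3$-connected.
\end{lemma}

\begin{proof}
A contractible element makes the other elements of its triangles deletable, and dually. Going round $W$, we find that every rim element is contractible. This gives the first assertion.

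For the second, it suffices to find a rim element $w$ that is in no triangle with $e$, for then $H/w\ba s$ is simple. Suppose there is none, and let $w_1,w_2,\dotsc$ be the rim in cyclic order. As $\{w_1,w_3,w_4\}$ is independent, for some $j\in\{3,4\}$ the lines joining $e$ to $w_1$ and to $w_j$ are distinct. Taking a third point on each gives a $4$-circuit of $W$ containing $w_1$ and $w_j$. But these rim elements are not consecutive, so there is no such circuit.
\end{proof}

Call $(M,N)$ \emph{stuck} if $M$ has no $N$-detachable pair and, for the set of all copies, no loose triangle or triad. In that case the following hold, and we use them freely.
\begin{itemize}
\item If $M/e$ has an $N$-minor, then $e$ is in no triangle. If $M\ba e$ has an $N$-minor, then $e$ is in no triad.
\item No labelling removes two elements of a triangle or of a triad.
\end{itemize}

\begin{lemma}\label{stuck}
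If neither {\rm(i)} nor {\rm(ii)} of Theorem~\ref{main} holds, then $(M,N)$ is stuck.
\end{lemma}

\begin{proof}
Suppose that $M$ has a loose triangle or triad. It suffices to find, up to duality, an element $d$ in a triangle such that some single-element deletion or contraction of $M\ba d$ is $3$-connected with an $N$-minor. A deletion gives (i), and a contraction gives (ii).

If $M$ is a wheel or whirl, take $d=s$ in Lemma~\ref{wheel}. Otherwise, by Lemma~\ref{splitter} and duality, there is an element $e$ in a triangle such that $M\ba e$ is $3$-connected with an $N$-minor. If $M\ba e$ is a wheel or whirl, again take $d=s$. If not, take $d=e$ and apply Lemma~\ref{splitter} to $M\ba e$.
\end{proof}

\begin{lemma}\label{reduce}
If $(M,N)$ is stuck, then $M$ has a $3$-connected minor on exactly $|E|-5$ elements that retains $\cF$.
\end{lemma}

\begin{proof}
Since $(M,N)$ is stuck, $M$ is not a wheel or whirl. Apply Lemma~\ref{splitter} repeatedly. We can take five steps unless some step leads from a matroid $H$ to a wheel or whirl $W$ with $|E(W)|\ge|E|-4\ge9$. While this inequality holds, Lemma~\ref{wheel} or its dual replaces $H$ and $W$ by another such pair, each with two fewer elements. Eventually one of the two has $|E|-5$ elements.
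\end{proof}

\section{When the gap is five}\label{secfive}

\begin{proposition}\label{five}
Suppose that $(M,N)$ is stuck and the gap is $5$. Then either $E-E(N)$ is contained in a particular $3$-separator or, up to duality, $N=M\ba Q/z$ for a quad $Q$ and an element $z\in\cl(Q)-Q$.
\end{proposition}

We assume these hypotheses throughout the section. By duality, we also assume that $r(M)-r(N)\le2$. So every labelling $(C,D)$ has $|C|\le2$ and $|D|\ge3$.

\begin{lemma}\label{cocircuits}
For every labelling $(C,D)$, each pair in $D$ lies in a $4$-cocircuit.
\end{lemma}

\begin{proof}
Suppose that $\{d,d'\}\subseteq D$ lies in none. Then $H=M\ba d\ba d'$ is simple and cosimple. It has a $2$-separation, one side $Y$ of which has at most one kept element. So $|Y|\le4$. Since $r_H^*(Y)\ge2$, the set $Y$ is dependent, and it contains no triangle. Hence $Y$ is a $4$-circuit, and a $4$-point line of $H^*$.

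Thus $X=Y\cup\{d,d'\}$ has corank $4$, and consists of $C\cup D$ and one kept element. By Lemma~\ref{labels}, $|D|=3$ and $X$ is coclosed. We have shown that, whenever the lemma fails for a labelling and a pair,

\begin{sublemma}\label{badpair}
$\cocl(C\cup D)-\{d,d'\}$ is a $4$-circuit.
\end{sublemma}

The elements of $Y-D$ are in series in $M\ba D$, and $Y-C$ is a parallel pair of $M/C$. So, for each $y\in Y$, at most two switches give a labelling $(C_y,\{d,d',y\})$ with $C_y\subseteq Y$. Its removed elements also have coclosure $X$.

Suppose that $d'\notin\cl(Y)$. For each $y\in Y$, the set $X-\{d,y\}$ is independent, so $\{d,y\}$ lies in a $4$-cocircuit, by \ref{badpair}. This cocircuit meets $C_y$, so it is contained in $X$, and it avoids $d'$. At least two such cocircuits are needed to cover $Y$, so $r^*(Y\cup d)\le3$. As $Y$ contains no triad, $Y$ is a quad and $d\in\cocl(Y)$. Then $d\notin\cl(Y)$, for otherwise $\lambda(Y\cup d)=1$. By symmetry $d'\in\cocl(Y)$, contradicting $r^*(X)=4$.

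So $d'\in\cl(Y)$, and likewise $d\in\cl(Y)$. Now $\lambda(X)=3+4-6=1$, a contradiction.
\end{proof}

\begin{lemma}\label{types}
Let $(C,D)$ be a labelling. Then $|C|=2$, the pair $C$ lies in a $4$-circuit, and one of the following holds.
\begin{enumerate}[label=\rm(\Roman*)]
\item $D\cup c$ is a cocircuit for some $c\in C$.
\item $M\ba D$ has a series class $A=\{a_1,a_2,a_3\}$ containing $C$, and we can write $D=\{d_1,d_2,d_3\}$ so that any two of the pairs $L_i=\{a_i,d_i\}$ form a cocircuit.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $M\ba D$ has a coloop $c$. Then $c\in C$. If $|C|=1$, then every cocircuit given by Lemma~\ref{cocircuits} contains $c$, and so lies in $\cocl(D)=D\cup c$. But this $5$-element set contains only one cocircuit, so it cannot be covered by $4$-cocircuits. Hence $|C|=2$, and (I) holds because no triad meets $D$.

Now suppose that $M\ba D$ has no coloop. Take distinct $d_1,d_2,d_3\in D$, and a $4$-cocircuit $\{d_i,d_j\}\cup S_k$ whenever $\{i,j,k\}=\{1,2,3\}$. Each $S_k$ is a series pair of $M\ba D$. These pairs are distinct, as otherwise cocircuit elimination gives a coloop. All but at most one element of each series class is in $C$. So $|C|=2$ and the three pairs lie in a $3$-element series class $A$. Writing $S_k=A-a_k$ gives (II).

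Finally, $M/C$ is not $3$-connected, but has a copy as a spanning restriction, so it is not simple. As no triangle meets $C$, some $4$-circuit contains $C$.
\end{proof}

In case (II) we call $X=A\cup D$, with its elements so named, a \emph{frame} with \emph{legs} $L_1,L_2,L_3$. A frame has corank $4$, and is coclosed by Lemma~\ref{labels}. By the dual of Lemma~\ref{pairs}(i), its only cocircuits are the unions of two legs. By switching, $(A-a_k,D)$ is a labelling for each $k$.

We first deal with case (I).

\begin{lemma}\label{typeone}
Let $(\{c,z\},D)$ be a labelling for which $Q=D\cup c$ is a cocircuit. If some $4$-circuit consists of $z$, two elements of $Q$, and an element $e\notin Q$, then $Q\cup\{z,e\}$ is a particular $3$-separator. Otherwise $Q$ is a quad and $z\in\cl(Q)$.
\end{lemma}

\begin{proof}
The copy is $M\ba Q/z$. So, for each $q\in Q$, the pair $(\{q,z\},Q-q)$ is a labelling, and $\{q,z\}$ lies in a $4$-circuit. That circuit has at least two elements in $Q$. If there is no element $e$ as in the statement, then $Q\cup z$ contains two circuits and so has rank $3$. As no triangle meets $Q$, the last assertion follows.

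Now let $Q=\{q_1,q_2,q_3,q_4\}$, let $\{z,e,q_1,q_2\}$ be a circuit, and put $X=Q\cup\{z,e\}$. Since $e$ is kept, $e\notin\cocl(Q)$.

\begin{sublemma}\label{dichotomy}
$(\{z,q_1\},\{e,q_3,q_4\})$ is a labelling. Either $\{z,e,q_3,q_4\}$ is a cocircuit, or $X$ is a frame in which $\{z,e\}$ is a leg and $\{q_1,q_2\}$ is not.
\end{sublemma}

\begin{slproof}
Switch $q_2$ and $e$ in $(\{z,q_1\},Q-q_1)$, and apply Lemma~\ref{types}. In case (I), the cocircuit is not $\{e,q_1,q_3,q_4\}$, since $e\notin\cocl(Q)$. In case (II), the cocircuit $Q$ shows that the series class is $\{z,q_1,q_2\}$ and that $X-Q$ is a leg.
\end{slproof}

\begin{sublemma}\label{inside}
For each $q\in Q$, each of $\{z,q\}$ and $\{e,q\}$ lies in a $4$-circuit contained in $X$.
\end{sublemma}

\begin{slproof}
By \ref{dichotomy}, $\{z,e\}$ is a series pair of $M\ba Q$. As $M\ba Q/z$ is cosimple, this determines $e$. So every $4$-circuit containing $\{z,q\}$ lies in $X$. Moreover $M\ba Q/e$ is also a copy, so we may interchange $z$ and $e$.
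\end{slproof}

Thus $X$ is a union of at least two circuits and a union of at least two cocircuits. As $\lambda(X)\ge2$, we have $r(X)=r^*(X)=4$. Hence $(M|X)^*$ is loopless of rank $2$, so the complements in $X$ of the circuits in $X$ form a partition $\cK$ of $X$. The cocircuits similarly give a partition $\cL$. Each part has at most two elements, since $X$ contains no triangle or triad. Also $\{q_3,q_4\}\in\cK$ and $\{z,e\}\in\cL$.

If $\{q_1,q_2\}\notin\cL$, then $\cL$ consists of three pairs, by \ref{dichotomy}. If $\{q_1,q_2\}\notin\cK$, then $\cK$ consists of three pairs. Indeed, the circuits through $\{z,q_3\}$ and $\{e,q_3\}$ given by \ref{inside} both contain $q_4$, so they are distinct. Therefore, unless $\{q_1,q_2\}$ belongs to both partitions, $X$ is paired or is twisted-cube-like in $M$ or $M^*$.

In the remaining case, $\{z,e,q_3,q_4\}$ is a quad. Applying \ref{dichotomy} to this circuit shows that $\cL$ has three pairs. Also, the labelling in \ref{dichotomy} satisfies the hypothesis of the lemma, with this quad as $Q$, and with $q_1,q_2$ as $z,e$. So \ref{inside} puts $\{q_1,q_3\}$ in a $4$-circuit in $X$, which gives $\cK$ a third pair. Hence $X$ is paired.
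\end{proof}

We turn to frames. From here on $\{i,j,k\}=\{1,2,3\}$. In a frame $X$, the pair $\{a_i,a_j\}$ lies in a $4$-circuit $\Gamma_k$, which meets $D$. We call such a circuit an \emph{exit} if it is not contained in $X$. By orthogonality, an exit has the form $\{a_i,a_j,d_k,e\}$, with \emph{outer element} $e\notin X$.

Given this exit, switching $d_k$ and $e$ yields the labelling $(\{a_i,a_j\},\{d_i,d_j,e\})$. As $X$ is coclosed, (I) fails for this labelling. So the exit \emph{leads to} a new frame $L_i\cup L_j\cup\{e,f\}$, with series class $\{a_i,a_j,f\}$. Here $f\notin X$, again because $X$ is coclosed. Since $L_i\cup L_j$ is a cocircuit, $\{e,f\}$ is a leg of the new frame. The other legs are either $L_i$ and $L_j$, or $\{a_i,d_j\}$ and $\{a_j,d_i\}$. We call the exit \emph{straight} in the first case and \emph{crossed} in the second. The same circuit is an exit of the same kind from the new frame, leading back to $X$.

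\begin{lemma}\label{straight}
If a frame $X$ has a straight exit, then all its exits are straight, and $X$ is contained in a double-quad $3$-separator.
\end{lemma}

\begin{proof}
The straight exit supplies a pair $L_4$, disjoint from $X$, that forms a cocircuit with each of two legs. Put $P=X\cup L_4$. By orthogonality, the outer element of any exit $\Gamma_k$ is in $L_4$. One of $L_i\cup L_4$ and $L_j\cup L_4$ is a cocircuit. It has three elements in the frame to which $\Gamma_k$ leads, so it lies in that frame. Hence the new frame has legs $L_i,L_j,L_4$, and $\Gamma_k$ is straight. Whatever we prove about $X$ thus applies to the new frame, with $L_k$ in place of $L_4$.

A $4$-circuit in $X$ cannot meet two legs in one element each, by orthogonality with the cocircuits containing $L_4$. So each $\Gamma_k$ is either $L_i\cup L_j$ or an exit, and in both cases it lies in $P$.

\begin{sublemma}\label{onequad}
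$A\cup L_4$ is independent, and $X$ contains exactly one circuit, which is a union of two legs.
\end{sublemma}

\begin{slproof}
Since $r^*(P)\le5$, the triple $L_4\cup a_3$ has corank at most $2$ in the copy $M/a_1/a_2\ba D$. That copy is $3$-connected with at least eight elements, so the triple is independent in it. Hence $A\cup L_4$ is independent in $M$.

An exit puts one element of $L_4$ in $\cl(X)$. The other is in the series class of the new frame, so it lies in a circuit contained in $P$. Thus $X$ spans $P$, so $r(X)\ge5$ and $X$ contains at most one circuit.

It remains to find a circuit of the stated form when every $\Gamma_k$ is an exit. Two of the exits, say $\Gamma_1$ and $\Gamma_2$, have the same outer element. Eliminating it gives a circuit in $L_1\cup L_2\cup a_3$. This circuit avoids $a_3$, because $L_3\cup L_4$ is a cocircuit of the frame to which $\Gamma_1$ leads. As $X$ contains no triangle, the circuit is $L_1\cup L_2$.
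\end{slproof}

We may assume that $L_1\cup L_2$ is the circuit in $X$. The set $B=L_1\cup L_2\cup a_3$ has rank at most $4$ and contains $A$, so it does not span $L_4$. Therefore, however they are chosen,

\begin{sublemma}\label{sameouter}
$\Gamma_1$ and $\Gamma_2$ are exits with the same outer element.
\end{sublemma}

Write $\Gamma_1=\{d_1,a_2,a_3,u\}$ and $\Gamma_2=\{a_1,d_2,a_3,u\}$, where $L_4=\{u,v\}$. Then $\Gamma_2$ leads to a frame with legs $L_1,L_3,L_4$ and series class $\{a_1,a_3,v\}$. The circuit in this frame is not $L_1\cup L_3$, by \ref{onequad}, and is not $L_1\cup L_4$, as $v\notin\cl(B)$. So it is $L_3\cup L_4$. By \ref{sameouter} for this frame, $\{a_1,v\}$ lies in an exit with the same outer element as $\Gamma_2$, namely $d_2$. That is, $\{a_1,d_2,d_3,v\}$ is a circuit. Symmetrically, so is $\{d_1,a_2,d_3,v\}$.

Now any two of the pairs $\{a_1,d_2\}$, $\{d_1,a_2\}$, $\{a_3,u\}$, $\{d_3,v\}$ form a circuit. Any two of $L_1,\dotsc,L_4$ form a cocircuit, being legs of a common frame. Since $\lambda(P)\ge2$, Lemma~\ref{pairs}(i) and its dual show that $P$ is a double-quad $3$-separator.
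\end{proof}

\begin{lemma}\label{crossed}
No frame has a crossed exit.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_3$ is a crossed exit from $X$ to $X'$. By Lemma~\ref{straight}, every exit from a frame reachable from $X$ is crossed. Whenever $\Gamma_k$ is an exit, write
\[\Gamma_k=\{a_i,a_j,d_k,e_k\},\qquad F_k=\{e_k,f_k\},\qquad X_k=L_i\cup L_j\cup F_k,\]
where $X_k$ is the frame to which it leads. Then $F_k\cup\{a_i,d_j\}$ and $F_k\cup\{a_j,d_i\}$ are cocircuits.

Suppose that $\Gamma_1$ and $\Gamma_2$ both lie in $X$. By orthogonality they contain $d_1$ and $d_2$ respectively, so they are distinct and $r(X)\le4$. If, in addition, $f_3$ lies in a circuit contained in $X'$, then $X$ spans $X'$, and $\lambda(X\cup X')\le4+5-8=1$. So, after possibly interchanging $X$ and $X'$ and renumbering, we may assume that $\Gamma_2$ is also an exit. By orthogonality, a circuit in $X$ now contains or avoids each of $\{a_1,d_2,d_3\}$ and $\{d_1,a_2,a_3\}$. So $X$ contains no $4$-circuit, and $\Gamma_1$ is an exit too.

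What follows holds for every ordering $(i,j,k)$. Orthogonality between $\Gamma_j$ and $F_k\cup\{a_j,d_i\}$ gives $e_j\notin F_k$. Put $W=X\cup F_1\cup F_2\cup F_3$.

The frame $X_k$ provides a $4$-circuit $\Gamma$ containing $\{a_i,f_k\}$. If $\Gamma$ is an exit from $X_k$, then it contains $d_i$. If not, it contains $d_i$ by orthogonality with $L_i\cup L_k$. So $\Gamma=L_i\cup\{f_k,g\}$, where $g\notin X$ by orthogonality with $L_j\cup L_k$. The cocircuits $F_j\cup\{a_i,d_k\}$ and $F_i\cup\{a_j,d_k\}$ show that

\begin{sublemma}\label{fg}
$\{f_k,g\}$ meets $F_j$, and either equals or avoids $F_i$.
\end{sublemma}

Suppose that $f_i=f_k$. By \ref{fg}, $g=e_i$ and $f_1=f_2=f_3$. Then $W$ has ten elements, is spanned by $X$, and is cospanned by $X\cup f_1$. So $\lambda(W)\le6+5-10=1$, a contradiction.

Hence $F_1,F_2,F_3$ are pairwise disjoint, $g\in F_j$, and $\Gamma$ is an exit from $X_k$. As it is crossed, there is a cocircuit $C^*=\{a_i,e_k,g,h\}$ with $h\notin X_k$. The coclosed set $X_j$ contains $a_i$ and $g$ but not $e_k$, so $h\notin X_j$. Orthogonality between $C^*$ and $\Gamma_j$ now forces $g=e_j$.

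Thus $L_i\cup\{f_k,e_j\}$ is a circuit for every ordering, and $X$ spans $W$. Orthogonality between $C^*$ and the circuit $L_k\cup\{f_i,e_j\}$ gives $h=f_i$. So $X\cup\{e_j,e_k\}$ cospans $W$. Therefore $\lambda(W)\le6+6-12=0$, contradicting $|E|\ge13$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{five}]
Take a labelling for $N$ itself. By Lemmas~\ref{types}--\ref{crossed}, we may assume that it gives a frame $X$ with no exit.

Suppose that $A$ forms a circuit with an element of $D$, say $d_1$. Then a switch gives the labelling $(\{a_1,a_2\},\{a_3,d_2,d_3\})$. By Lemma~\ref{typeone}, with $Q=L_2\cup L_3$, $z=a_1$, and $e=d_1$, the set $X$ is particular.

Otherwise $\Gamma_1,\Gamma_2,\Gamma_3$ are distinct, so $r(X)=4$. No two of them share three elements, for their union would be a $U_{3,5}$-restriction containing $A$. So their complements partition $X$ into pairs, and $X$ is paired.
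\end{proof}

\section{Particular $3$-separators}\label{secpseps}

In this section $(M,N)$ is stuck and the gap is arbitrary. We fix a set $P$ such that $R=E-P$ has at least four elements, and $P$ is either
\begin{itemize}
\item a particular $3$-separator which, if spike-like, is contained in no larger spike-like $3$-separator; or
\item a set $Q\cup z$ disjoint from some copy, where $Q$ is a quad and $z\in\cl(Q)-Q$.
\end{itemize}
We call the latter the \emph{quad case}. There, $M|P\cong U_{3,5}$ and $r^*(P)=4$, so $Q$ is the only cocircuit in $P$. In neither case does $P$ contain a triangle or triad.

A copy is \emph{light} if it omits at least five elements of $P$, or at least four in the quad case. Our aim is to show that a light copy omits at most one element of $R$.

\begin{lemma}\label{single}
Let $p\in P$, and suppose that $H\in\{M/p,M\ba p\}$ has an $N$-minor. Then $H$ is $3$-connected, unless we are in the quad case and $H=M/z$.
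\end{lemma}

\begin{proof}
Suppose that $H$ is not $3$-connected. By Lemma~\ref{cross}(i) or its dual, with $P$ and $R$ interchanged, $H$ has a $2$-separation with a side $Y\subseteq P-p$. Both $Y$ and $Y\cup p$ are $3$-separating in $M$. Since $H$ is simple and cosimple, and $P$ contains no triangle or triad, $|Y|\ge4$.

If $P$ is particular, then each subset of $P$ of size $2m+1\ge3$ has rank and corank at least $m+2$, and so is not $3$-separating. This is a contradiction. In the quad case, $Y=P-p$ is a cocircuit, so $p=z$. As $z\notin\cocl(Q)$, we have $H=M/z$.
\end{proof}

\begin{lemma}\label{outside}
If $e\in R$ and $H\in\{M/e,M\ba e\}$ has a light copy as a minor, then $H$ is not $3$-connected.
\end{lemma}

\begin{proof}
Suppose that $H$ is $3$-connected. Take a labelling $(C,D)$ for the light copy that removes $e$ as $H$ does. There is no $N$-detachable pair, so Lemma~\ref{single} and the dual of Lemma~\ref{cross}(ii) give the following.

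\begin{sublemma}\label{del}
If $g\in R$ and $d\in P$, where $M\ba g$ is $3$-connected and $M\ba g\ba d$ has an $N$-minor, then there is a $4$-cocircuit $\{d,d',g,h\}$ with $d'\in P$ and $h\in R$.
\end{sublemma}

In the quad case no cocircuit meets $P$ in exactly two elements, and $D$ meets $P$. So \ref{del} rules out $H=M\ba e$. In the other cases we may dualise. Hence we assume that $H=M/e$.

\begin{sublemma}\label{con}
Let $c\in P$, with $c\ne z$ in the quad case, and suppose that $M/e/c$ has an $N$-minor. Then there is a $4$-circuit $\{c,c',e,g\}$ with $c'\in P$ and $g\in R$, and $M\ba g$ is $3$-connected.
\end{sublemma}

\begin{slproof}
Lemmas~\ref{single} and~\ref{cross}(ii) give the circuit. As $g$ is parallel to $c'$ in $M/e/c$, the matroid $M\ba g$ has an $N$-minor, and so is cosimple. If it is not $3$-connected, then, by the dual of Lemma~\ref{cross}(i), it has a $2$-separation $(Y,Z)$ with $P\subseteq Y$ and $|Z|\ge3$. Since $g\in\cl_{M/e}(P)$, we get $\lambda_{M/e}(Z-e)\le1$, a contradiction.
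\end{slproof}

When $P$ is paired, let $K(p)$ and $L(p)$ be the members of $\cK$ and $\cL$ containing $p$. Orthogonality then gives $\{d,d'\}=K(d)$ in \ref{del}, and $\{c,c'\}=L(c)$ in \ref{con}.

\begin{sublemma}
$P$ is skew-whiff, elongated-quad, or double-quad.
\end{sublemma}

\begin{slproof}
We repeatedly apply \ref{con} and then \ref{del}. This is legitimate whenever $M/e/c\ba d$ has an $N$-minor and $d\ne c'$, since $g$ is in a parallel pair of that matroid.

In the quad case, take $c\in C\cap Q$, and take $d\in D$ in the circuit $P-c'$. The cocircuit from \ref{del} is impossible.

Let $P$ be spike-like. Three of its elements are removed in the same way, and two of these are in different legs. The quad formed by those legs meets both $C$ and $D$. So we can take $c\in C$ and $d\in D$ in different legs. We obtain a circuit $L(c)\cup\{e,g\}$ and a cocircuit $L(d)\cup\{g,h\}$, and $h=e$ by orthogonality. By Lemma~\ref{pairs} and its dual, and as $|R|\ge4$, the set $P\cup\{e,g\}$ is spike-like. This contradicts maximality.

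Let $P$ be twisted-cube-like in $M$. Then $M/e/s$ has an $N$-minor for some $s\in S$. This is clear if $C$ meets $S$. Otherwise $D$ meets both $S$ and the circuit $P-S$, and deleting one element of $D$ from each puts the other element of $S$ in a series pair. Now \ref{con}, with $c=s$, contradicts orthogonality with the cocircuit $P-s$.

Let $P$ be twisted-cube-like in $M^*$, and take $c\in C$ in the cocircuit $P-S$. Then $M/e/c\ba s$ has an $N$-minor for some $s\in S$. This is clear if $D$ meets $S$. Otherwise $C$ contains an element of $S$, and contracting it and $c$ puts the other in a parallel pair. By orthogonality, $c'\notin S$. Now \ref{del}, with $d=s$, contradicts orthogonality with the circuit $P-s$.
\end{slproof}

\begin{sublemma}
There are $c_1,c_2\in P$ such that $M/e/c_1/c_2$ has an $N$-minor and $L(c_1)\cup L(c_2)$ is a $4$-element independent set.
\end{sublemma}

\begin{slproof}
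If $P$ is skew-whiff, then $C$ meets every cocircuit in $P$, so it meets two members of $\cL$. This suffices.

Otherwise $G$ has two components, and it suffices to find $c_1$ and $c_2$ in different ones. Let their vertex sets be $P_1$ and $P_2$, where $P_1$ has at least three removed elements. Then $P_1$ is a quad, so it meets $C$ and contains some $d_1\in D$. Some $d_2\in P_2$ is also removed. We may assume that $C$ avoids $P_2$, so $d_2\in D$. The cocircuit $(P_1-L(d_1))\cup L(d_2)$ has at most two kept elements, so there is some $c_1\in C$ in $P_1-L(d_1)$. Let $L(d_2)=\{d_2,c_2\}$. Then $c_2$ is in a series pair of $M/e/c_1\ba d_1\ba d_2$, as required.
\end{slproof}

Put $L_i=L(c_i)$. By \ref{con}, there are circuits $L_i\cup\{e,g_i\}$ with $M\ba g_i$ $3$-connected. As $M/e$ is $3$-connected, $e\notin\cl(P)$. So $L_1\cup L_2\cup e$ is independent, and $g_1\ne g_2$ by circuit elimination.

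The matroid $M'=M/e/c_1/c_2\ba g_1$ has an $N$-minor. Since $L_1\cup L_2$ is not a circuit, $K(u)$ avoids $L_1$ for some $u\in L_2$. Some $d\in K(u)$ lies in a circuit of $M'$ of size at most two. Indeed, if $u\ne c_2$, take $d=u$ and use $L_2\cup\{e,g_2\}$. If $u=c_2$, take the other element of $K(u)$ and use $K(c_1)\cup K(c_2)$.

By \ref{del}, there is a cocircuit $K(u)\cup\{g_1,h\}$, and $h=e$ by orthogonality with $L_1\cup\{e,g_1\}$. So $g_1$ is in the closure and the coclosure of $P\cup e$. By symmetry, so is $g_2$. Hence $\lambda(P\cup\{e,g_1,g_2\})\le1$. This set has at most eleven elements, contradicting $|E|\ge13$.
\end{proof}

\begin{lemma}\label{atmostone}
Let $e\in R$.
\begin{enumerate}
\item At most one of $M/e$ and $M\ba e$ has a light copy as a minor.
\item Suppose that $H\in\{M/e,M\ba e\}$ has a light copy $N_1$ as a minor. Then $\lambda_H(P)=1$, no element of $R-e$ is in $\cl(P)\cup\cocl(P)$, and $R-e\subseteq E(N_1)$.
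\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $e$ is in no triangle or triad, and Bixby's Lemma contradicts Lemma~\ref{outside}.

In (ii), $H$ is connected, simple, and cosimple. By Lemmas~\ref{outside} and~\ref{cross}(i), it has a $2$-separation $(Y,Z)$ with $P$ contained in one side and $|Y\cap E(N_1)|\le1$. Choose one with $Y$ minimal, and note that $|Y|\ge3$. Whichever side contains $P$, the copies given by Lemma~\ref{twosum}(i) are light. If $y\in Y-P$, then $y\notin\cl_H(Z)\cup\cocl_H(Z)$ by minimality. So both $H/y$ and $H\ba y$ have light copies, contrary to (i). Hence $Y=P$ and $\lambda_H(P)=1$. In particular, $e\in\cl(P)$ if $H=M/e$, and $e\in\cocl(P)$ if $H=M\ba e$.

Suppose that some $f\in R-e$ is in $\cl(P)$. Then $P\cup f$ is a side of a $2$-separation of $H$. It has at most two elements of $N_1$, and hence at most one. By Lemma~\ref{twosum}(i), $H\ba f$ has a light copy. The previous paragraph, applied to $f$, gives $f\in\cocl(P)$. So $\lambda(P\cup f)=1$, a contradiction. Dually, $\cocl(P)$ avoids $R-e$. Finally, the previous paragraph puts every element of $R-E(N_1)$ in $\cl(P)\cup\cocl(P)$.
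\end{proof}

In two cases, no element of $R$ can be removed.

\begin{lemma}\label{quadcase}
In the quad case, if $N'=M\ba Q/z$ is $3$-connected, then no proper minor of $N'$ is a copy.
\end{lemma}

\begin{proof}
Such a copy is light, and is a minor of $N'/f$ or $N'\ba f$ for some $f\in R$. We use Lemma~\ref{atmostone}(ii).

In the first case, $f\in\cl(P)=\cl(Q)$. So $(Q\cup f,R-f)$ is a $2$-separation of $M/z$, and Lemma~\ref{twosum}(i) gives a light copy in $M/z\ba f$. In the second case, $f\in\cocl(P)$. Since $f$ is not a coloop of $N'$, the pair $\{z,f\}$ is a series pair of $M\ba Q$, and so $N'\ba f=M\ba P/f$. Both cases contradict Lemma~\ref{atmostone}(i).
\end{proof}

\begin{lemma}\label{cubecase}
If $P$ is twisted-cube-like in $M$ or $M^*$, then every light copy contains $R$.
\end{lemma}

\begin{proof}
By duality, assume that $P$ is twisted-cube-like in $M^*$. Suppose that $H\in\{M/e,M\ba e\}$ has a light copy, where $e\in R$. Let $u$ and $v$ be opposite vertices of the $4$-cycle of $G$. Each of them is in a cocircuit in $P$ that avoids the other, so no circuit in $R\cup\{u,v\}$ meets $\{u,v\}$, in $M$ or in $H$. By Lemmas~\ref{atmostone}(ii) and~\ref{twosum}(i), $H/u/v$ has a light copy. Therefore $M'=M/u/v$ is not $3$-connected.

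The matroid $M'$ is cosimple, $M'|R=M|R$, and $P-\{u,v\}$ is a $U_{2,4}$-restriction of $M'$. Suppose that $M'$ is simple. Take a $2$-separation $(U,V)$ with $|U\cap P|\ge2$, and put $V'=V-\cl_{M'}(U)$. Then $V'\subseteq R$. As $r_{M'}(V)\ge2$, the set $U$ is not spanning, so $V'$ contains a cocircuit and $|V'|\ge3$. But $\lambda_M(V')=\lambda_{M'}(V')\le1$, a contradiction.

So some $p\in P$ is parallel in $M'$ to some $g\in R$. Then $g\in\cl(P)$, and Lemma~\ref{atmostone}(ii) gives $g=e$ and $H=M/e$. Now $p$ is a loop of $H/u/v$, and $M'/e\ba p=M'/p\ba e$. So $M\ba e$ also has a light copy, contrary to Lemma~\ref{atmostone}(i).
\end{proof}

\section{Proof of the theorem}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{stuck}, we may assume that $(M,N)$ is stuck. If the gap is $5$, then Proposition~\ref{five} gives (iii). So assume that it is at least $6$.

Let $\cF$ consist of the copies obtainable from $N$ by sequences of switches. By Lemma~\ref{reduce}, some $3$-connected minor $N'$ on $|E|-5$ elements retains $\cF$. Every matroid with an $N'$-minor has an $N$-minor, so $(M,N')$ is stuck. Apply Proposition~\ref{five} to $(M,N')$. Lemma~\ref{quadcase} excludes its second outcome, so $E-E(N')$ lies in a particular $3$-separator $P$. If $P$ is spike-like, enlarge it to a maximal one. Put $R=E-P$.

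Suppose that $|R|\le3$, so that $P$ is spike-like. If $|R|=3$, then $R$ is a triangle or triad. So $N$ omits at most one of its elements, and (iii)(f) holds. If $|R|=2$, then $R\cup L$ is $3$-separating for each leg $L$, as $P-L$ is. A triangle in $R\cup L$ would contain $L$, by orthogonality, and then every leg would lie in a triangle, by Lemma~\ref{pairs}(ii). This is impossible, since a labelling for $N'$ contracts an element of $P$. Dually, $R\cup L$ contains no triad, so it is a quad. Thus $E$ is partitioned into pairs, any two of which form a quad. Choose a pair that meets $E(N)$. Its complement satisfies (iii)(f).

Now let $|R|\ge4$, so that Section~\ref{secpseps} applies. A member of $\cF$ that is a minor of $N'$ is light. We claim that switching a pair $\{a,b\}$ takes a light copy $N_1$ to a light copy $N_2$. If $R\subseteq E(N_1)$, this is clear, as $N_1$ then omits at least six elements of $P$. Otherwise let $e\in R-E(N_1)$. If $e\in\{a,b\}$, then $N_2$ gains no element of $P$. If not, then $N_1$ and $N_2$ are minors of the same $H\in\{M/e,M\ba e\}$, and $\lambda_H(P)=1$ by Lemma~\ref{atmostone}(ii). That lemma also gives $R-e\subseteq E(N_1)$. So $N_2$ has at least two elements in $R$, and hence at most one in $P$. This proves the claim.

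Switches are reversible, so $N$ itself is light. By Lemma~\ref{atmostone}(ii), at most one element of $E-E(N)$ lies outside $P$, and by Lemma~\ref{cubecase} none does when $P$ is twisted-cube-like in $M$ or $M^*$. The bounds in (iii) now follow from the size of $P$.
\end{proof}

\section{Epilogue}\label{secend}

\subsection*{The bound for twisted-cube-like $3$-separators}

We finish by showing that $6$ cannot be replaced by $5$ in Theorem~\ref{main}(iii)(b).

\begin{proposition}
There are real-representable matroids $M$ and $N$, satisfying the hypotheses of Theorem~\ref{main} with gap $6$, for which {\rm(iii)(b)} is the only outcome that holds.
\end{proposition}

\begin{proof}
Let $V$ be a $4$-dimensional subspace of $\mathbb R^6$, and let $\sigma\in V$ be non-zero. Take three generic $3$-dimensional subspaces $V_1,V_2,V_3$ of $V$ containing $\sigma$, and let $R$ consist of ten generic vectors from each. Then $V_1\cap V_2\cap V_3=\langle\sigma\rangle$. Any three vectors of $R$ are independent, and four are dependent only when they come from the same $V_i$.

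Choose $\tau\in V$ outside every $V_i$, and vectors $x,y$ that span $\mathbb R^6$ together with $V$. Let $P$ consist of
\begin{align*}
p_1&=x, & q_1&=y, & s_1&=x+y+2\sigma,\\
p_2&=x+\tau, & q_2&=y+\sigma-\tau, & s_2&=x+y+3\sigma.
\end{align*}
Let $M$ be the matroid on $R\cup P$, and let $N=M/\{p_1,s_1,s_2\}\ba\{p_2,q_1,q_2\}$. Then $N$ is represented by $R$ modulo $\sigma$. It is a simple rank-$3$ matroid made up of three disjoint $10$-point lines, so it is $3$-connected.

The set $P$ has rank and corank $4$. Its cocircuits are the unions of two of $\{p_1,p_2\}$, $\{q_1,q_2\}$, and $\{s_1,s_2\}$. Its linear dependencies are generated by
\[p_1+q_1=3s_1-2s_2\quad\text{and}\quad p_2+q_2=2s_1-s_2,\]
so its circuits are $\{p_i,q_i,s_1,s_2\}$ and $P-s_i$ for $i\in\{1,2\}$. Thus $P$ is twisted-cube-like in $M^*$.

Every cocircuit that meets $R$ has at least twenty elements. So $M$ is cosimple, has no triad, and has no $4$-cocircuit other than the three in $P$. Also, $M/p_1/q_2$ is simple and has the $3$-connected spanning restriction $M|R$. So it is $3$-connected, and hence so is $M$. By orthogonality, a triangle of $M$ would consist of one of the three pairs above and a multiple of $\tau$, $\sigma-\tau$, or $\sigma$ in $R$, so there is none. These facts exclude (ii) and every part of (iii) other than (b).

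It remains to exclude (i). Let $(C,D)$ be any labelling, so $|C|=|D|=3$. The span of $C$ meets $V$ in a non-zero subspace $U$. Each $10$-point line of $M/C\ba D$ contains at least four elements of $R$. It follows that $V/U$ has dimension $3$, so $U$ has dimension $1$. The elements of $R$ on each such line span, with $U$, a $3$-dimensional space, which must be some $V_i$. Different lines give different spaces, so $U=\langle\sigma\rangle$.

Hence $C\subseteq P$, and $C$ contains neither $\{p_1,p_2\}$ nor $\{q_1,q_2\}$. So $C$ meets $\{s_1,s_2\}$ and, as it spans $\sigma$, it spans both $s_1$ and $s_2$. Therefore $C$ lies in one of the two $4$-circuits in $P$. In $M/C$, each element of $P-C$ is a loop or is represented by $\tau$, which is on none of the three long lines. So $D=P-C$.

Thus each pair whose contraction keeps an $N$-minor lies in a $4$-circuit. Each pair whose deletion keeps an $N$-minor lies in $P$, and hence in a $4$-cocircuit. So $M$ has no $N$-detachable pair.
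\end{proof}

\end{document}
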